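\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title{Noncommutative Gerstenhaber formality\\ and invariant connections}
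\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alm's formality theorem identifies Hochschild cochains under the cup product with polyvector fields under the wedge product, compatibly with homotopy actions of the Schouten Lie algebra. The action on polyvector fields is an exotic deformation of the adjoint one. We find a closed formula for this action and decide exactly when it can be replaced by the adjoint action. On any smooth manifold or finite-dimensional graded vector space $X$, formality holds for the adjoint action of a Lie algebra $L$ of polyvector fields if and only if $L$ preserves a connection on $T^*[1]X$. Otherwise the cochains have no $L$-equivariant commutative model at all.

As an application we show that the Hochschild cochain algebra of a star product is quasi-isomorphic to its Poisson complex if and only if an Atiyah class vanishes.
\end{abstract}

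\maketitle

\section*{\bf{Introduction}}

Through Kontsevich's Formality Map $\cU$ \cite{Kon}, the Schouten Lie algebra $T_{poly}$ of a space $X$ acts on the Hochschild complex $D_{poly}$ by homotopy derivations of the cup product. For $X$ a graded vector space, Alm \cite{Alm} constructed a quasi-isomorphism
\[
 \cZ:(T_{poly},\wedge,\cV)\rightarrow(D_{poly},d_H+\cup,br\circ\cU)
\]
of $A_\infty$ algebras with such actions, that is, of two-colored noncommutative $G_\infty$ algebras ($NCG_\infty$ algebras). The action $\cV$ is an infinite sum of configuration space integrals, and only its first term is the adjoint action. A formality theorem in the usual sense would have the adjoint action itself on the left. In this paper we determine when such a theorem holds.

Let $X$ be a finite-dimensional graded vector space or a smooth manifold. Put $W=T^*[1]X$, so that $T_{poly}$ is the algebra of functions on $W$. We prove the following.
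\begin{itemize}
\item On a vector space, $\cV$ is exactly Kontsevich's Formality Map \emph{of $W$}, composed with the strict Lie algebra morphism $f\mapsto f(w+v/2)-f(w-v/2)$ (Theorem \ref{fold}). There is a version for manifolds (Proposition \ref{global}).
\item For a graded Lie subalgebra $L$ of $T_{poly}[1]$, the algebra $D_{poly}$ is $L$-equivariantly quasi-isomorphic to $(T_{poly},\wedge)$ with the \emph{adjoint} action if and only if $L$ preserves a connection on $W$. If $L$ does not, then $D_{poly}$ has no $L$-equivariant commutative model (Main Theorem \ref{main}).
\item Such an $L$ has dimension at most $2d^2+2d+1$, where $d=\dim X$, and this bound is attained. In particular, the full exotic action is nontrivial in every positive dimension (Corollary \ref{bound}).
\end{itemize}
The obstructions apply to arbitrary quasi-isomorphisms, which need not be universal, local or continuous.

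Alm \cite{Alm}, Alm and Merkulov \cite{AM}, and M.~Felder \cite{Fel} showed that the exotic terms cannot be removed by universal formulas, valid in all dimensions. Those results do not decide the question for a given space, Lie algebra or Poisson structure. Willwacher \cite{Wil} extended Alm's theorem to homotopy braces algebras and to manifolds, with the exotic terms still present. Shoikhet \cite{Sh} proved formality without the action. Invariant connections give equivariant formality for the Lie bracket \cite{Dol}, and the equivariant cup product was treated on cohomology in \cite{LSX}.

Our proofs borrow several ideas. The closed formula is an instance of the folding trick of boundary field theory, and it is in the spirit of the quantization of coisotropic submanifolds \cite{CF}, applied to the diagonal. The series of odd star graphs that underlies it occurs in the work of Turchin and Willwacher \cite{TW} on the little cubes operads. Formality maps were applied to graphs with hairs in \cite{Wil2}. Seol, Sti\'enon and Xu \cite{SSX} proved that the Atiyah class of a dg manifold \cite{MSX} is the obstruction to an invariant formal exponential map. We combine such a map with the Moser argument behind Weinstein's Lagrangian neighbourhood theorem \cite{Wei}.

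As an application we treat an arbitrary star product, with Kontsevich class $\pi$. Its Hochschild cochain algebra has a commutative model if and only if it is quasi-isomorphic to the Poisson complex, and this happens if and only if the Atiyah class of $(W,[\pi,\ ])$ vanishes (Corollary \ref{star}). The condition holds for every star product on a symplectic manifold. For a family of closed surfaces of area $a(s)$, $s\in\R$, with the Poisson structure of Corollary \ref{surfaces}, it holds exactly when $a$ is constant or a Morse function.

\subsection*{Conventions and notation}
We work over $\R$, with cohomological gradings and the Koszul sign rule. The space $X$ is either a finite-dimensional graded vector space $V$, with formal or polynomial functions, or a connected smooth manifold $M$. Its algebra of functions is $\cO$, with product $\mu$, and we abbreviate $T:=T_{poly}$. Hochschild complexes and spaces of polyvector fields are shifted by one when they are viewed as Lie algebras. Degrees of Maurer-Cartan elements and gauge parameters refer to this shifted grading. Polydifferential operators have locally bounded order. On a manifold, $\cU$ is the globalization of Kontsevich's map from \cite{Dol}, recalled in Section \ref{manifolds}. Algebra morphisms are not required to preserve units.

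\section{\bf{Families of $A_\infty$ algebras}}

In this section we put equivariant and deformed algebras into one framework.

\subsection{Bases and families}
A \textbf{base} is a cocommutative dg coalgebra $K=\bigoplus_{r\geq0}K_r$, with an extra grading called \textbf{order}, such that $K_0=\R$, $d_KK_r\subset K_{r-1}$ and $d_KK_1=0$. For a complex $E$ put $E_K:=\mathrm{Map}(K,E)$. Multilinear operations on $E$ extend to $E_K$ by convolution.

A \textbf{family} is a graded vector space $B$ with a Maurer-Cartan element of $C^{\geq1}(B,B)[1]_K$, that is, an $A_\infty$ structure with coefficients in $\R_K$. Morphisms are $A_\infty$ morphisms with the same coefficients. A morphism is a quasi-isomorphism if its order zero part is one, and families joined by a zigzag of quasi-isomorphisms are \textbf{equivalent}. A family is \textbf{commutative} if its operations vanish on shuffles, and \textbf{minimal} if its differential vanishes in order zero. By homotopy transfer, every family is equivalent to a minimal one, which can be taken commutative if the given one is. Equivalent minimal families are isomorphic.

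Throughout, $\pi$ is a Maurer-Cartan element of $T[1]_K$ with no order zero part. Write $\cU(\pi)=\sum_{p\geq1}\cU_p(\pi,\dots,\pi)/p!$, and likewise for other $L_\infty$ morphisms. Let $br:D_{poly}[1]\to C^{\geq1}(D_{poly},D_{poly})[1]$ be the Lie algebra morphism defined by the Gerstenhaber bracket and the braces, so that $br(\mu)=d_H+\cup$. We shall compare the families
\[
 C_\pi:=\bigl(D_{poly},br(\mu+\cU(\pi))\bigr)\quad\text{and}\quad T_\pi:=\bigl(T,\wedge+[\pi,\ ]\bigr).
\]
There are two main examples.
\begin{itemize}
\item $K$ is the Chevalley-Eilenberg coalgebra of a graded Lie subalgebra $L\subset T[1]$, and $\pi$ is the inclusion. Families are $A_\infty$ algebras with an $L_\infty$ action of $L$, and their morphisms are the $NCG_\infty$ morphisms that are the identity on $L$. The action on $C_\pi$ is $br\circ\cU$ and the action on $T_\pi$ is the adjoint one.
\item $K$ is the graded dual of $\R[\hbar]$, and $\pi$ is a formal Poisson structure. Families are topologically free $A_\infty$ algebras over $\R[[\hbar]]$. Here $C_\pi$ is the Hochschild cochain algebra of the star product $\mu+\cU(\pi)$, and $T_\pi$ is the Poisson complex.
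\end{itemize}
We use the Main Theorem of \cite{Alm} in the following form.

\begin{theorem}[Alm]\label{alm}
For $X=V$, the sums over graphs $\cZ_{k,m}$, with $\pi$ inserted in their $k$ free arguments, define a quasi-isomorphism $(T,\wedge+\cV(\pi))\to C_\pi$. Its leading component $\cZ_{0,1}$ is the Hochschild-Kostant-Rosenberg (HKR) map.
\end{theorem}

\subsection{Deformation complexes}
Let $\fa$ be the dg Lie algebra of all Hochschild cochains of the graded commutative algebra $T$, with differential $\delta$. Let $\fc\subset\fa$ consist of the polydifferential cochains. Let $\fp$ be the algebra of polyvector fields on $W$, with Schouten bracket $\{\,,\,\}$. All three are completed by arity, and arity is indicated by a superscript. Since $T$ is commutative, $\delta$ vanishes in arity zero. We need three standard facts.
\begin{itemize}
\item The HKR map $\fp\to\fc$ is a quasi-isomorphism \cite{CF}. We use it to view polyvector fields as cocycles.
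\item Antisymmetrization, $\Alt$, is a Lie algebra morphism from $\fa$ to the antisymmetric multilinear maps on $T$, which contain $\fp$ as a Lie subalgebra. It kills coboundaries, sends cocycles into $\fp$, and is the identity on $\fp$.
\item The cochains that vanish on shuffles form a dg Lie subalgebra $\fh\subset\fa^{\geq1}$, and $\Alt$ vanishes on $\fh^{\geq2}$. There is a projection of complexes $\se:\fa\to\fh$ that preserves arity \cite{Barr}.
\end{itemize}

Let $\fg$ be one of these Lie algebras. A component of $\fg_K$ of order $r$, arity $n$ and degree $j$ is given the \textbf{weight} $3r+n-1-j$. Brackets and $\delta$ preserve weight, and $d_K$ raises it by two. The components of Kontsevich's map also preserve weight, because the $p$th one lowers both $j$ and $n-1$ by $p-1$.

Let $\fg_+$ be the product of the components of positive weight. It is a pronilpotent dg Lie algebra. The order zero part of an element of $\fg_+$ has arity at least two if the element has degree zero, and at least three if it has degree one. We write $\sim$ for equivalence under the gauge action
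\[
 e^u\cdot m=e^{\mathrm{ad}\,u}m-\frac{e^{\mathrm{ad}\,u}-1}{\mathrm{ad}\,u}(d_K+\delta)u .
\]
A Maurer-Cartan element $m\in\fa_+^{\geq1}$ defines a minimal family $(T,\wedge+m)$. Gauge transformations in $\fa_+^{\geq1}$ are the isomorphisms of such families whose linear part is the identity in order zero. By the Goldman-Millson theorem \cite{DR}, a weight-preserving $L_\infty$ quasi-isomorphism $\fg\to\fg'$ induces a bijection between the gauge classes in $\fg_+$ and those in $\fg'_+$.

\begin{lemma}\label{harrison}
If $m\in\fa_+^{\geq1}$ and $(T,\wedge+m)$ is equivalent to a commutative family, then $m$ is gauge equivalent in $\fa_+$ to an element of $\fh_+$.
\end{lemma}
\begin{proof}
There is an isomorphism to a minimal commutative family. Transport that family to $T$ along the order zero linear part of the isomorphism. It remains commutative, and the isomorphism becomes a gauge transformation.
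\end{proof}

\begin{lemma}\label{uncurved}
Let $\fg$ be $\fp$ or $\fc$. If a Maurer-Cartan element $m\in\fg_+^{\geq1}$ is gauge equivalent in $\fg_+$ to a vector field $Y\in\fp_+^1$, then it is gauge equivalent to $Y$ in $\fg_+^{\geq1}$.
\end{lemma}
\begin{proof}
As $\fg_+$ is the direct sum of its subalgebras $\fg_+^0$ and $\fg_+^{\geq1}$, the gauge transformation factors as $e^he^u$ with $h\in\fg_+^0$ and $u\in\fg_+^{\geq1}$. Then $e^u\cdot m=e^{-h}\cdot Y$. The right side differs from $Y$ only in arity zero, and the left side has no component of arity zero. Hence $e^u\cdot m=Y$.
\end{proof}

\section{\bf{Folding the plane}}

\subsection{The doubling map}
Let $X=V$. Write $\tau_{ij}$ for the operator on a tensor power of $T$ attached to an edge from $i$ to $j$. It differentiates the $i$th factor in the fibre directions of $T^*[1]V$ and the $j$th in the base directions, and contracts. Put $P_{ij}=\tau_{ij}+\tau_{ji}$. With the signs of \cite{Alm}, the Schouten bracket is $\mult\circ P_{12}$. Let $\tau^W_{ij}$ be the corresponding edge operator on tensor powers of $\fp$, the functions on $T^*[1]W$.

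For $f\in T$ let $\sd f\in\fp^1$ be its Hamiltonian vector field, so that $\{\sd f,g\}=[f,g]$. If $w^\alpha$ are linear coordinates on $W$, then the $w^\alpha$ and $v^\alpha:=\sd w^\alpha$ are linear coordinates on $T^*[1]W$. Extend $\sd$ to the degree zero derivation $\sum v^\alpha\partial/\partial w^\alpha$ of $\fp$, and let $P_{ij}$ act on tensor powers of $\fp$ through the variables $w$.

Write $\sd_k$ for $\sd$ acting on the $k$th factor. By the definition of $\sd$ we have $[\tau^W_{ij},\sd_i]=P_{ij}$. Moreover, $\tau^W_{ij}$ commutes with $\sd_k$ for $k\neq i$, and $P_{ij}$ commutes with every $\sd_k$. Hence, for $s=\pm1$,
\begin{equation}\label{shift}
 \tau^W_{ij}\,e^{s\sd_i/2}=e^{s\sd_i/2}\bigl(\tau^W_{ij}+\tfrac s2P_{ij}\bigr).
\end{equation}
Define algebra maps $\iota_\pm:T\to\fp$ by $\iota_\pm f=e^{\pm\sd/2}f=f(w\pm v/2)$. With $H_0=\sd^2$, they satisfy
\begin{equation}\label{double}
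 \iota_\pm f\equiv f\pm\tfrac12\sd f+\tfrac18H_0f \pmod{\fp^{\geq3}},\qquad
 \{\iota_sf,\iota_tg\}=\tfrac{s+t}2\,\iota_s[f,g].
\end{equation}
The second identity follows from \eqref{shift}, since the bracket of $\fp$ is $\mult\circ(\tau^W_{12}+\tau^W_{21})$.

\begin{definition}
The \textbf{doubling map} is $\Delta:=\iota_+-\iota_-:T\to\fp^{\geq1}$.
\end{definition}
By \eqref{double}, $\Delta$ is a morphism of Lie algebras, $\Delta f\equiv\sd f$ modulo $\fp^{\geq3}$, and $\{\Delta f,\iota_\pm g\}=\iota_\pm[f,g]$.

\subsection{The exotic action in closed form}
Consider free points $z_1,\dots,z_p$ and real points $z_{p+1}<\dots<z_{p+q}$, modulo $\R\rtimes\R_{>0}$. We get Alm's space $CF^+_{p,q}(\mathbf C)$ if the free points range over the plane, and Kontsevich's space $C^+_{p,q}(\mathbf H)$ if they range over the upper half-plane. Both are oriented by the same rule from $\mathbf C^p\times\R^q$. Let $\vartheta(z)$ be the pullback along $\mathrm{Arg}\,z$ of the normalized volume form of the circle, and put $\phi_{ij}=\vartheta(z_j-z_i)-\vartheta(z_j-\bar z_i)$.

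The product of a one-form and an edge operator is even and has square zero. The sums over graphs that define $\cV$ and Kontsevich's map $\cU^W:\fp\to\fc$ are therefore exponentials:
\begin{align}
 \cV_{p,q}&=\int_{CF^+_{p,q}(\mathbf C)}\mult\circ\exp\sum_{i\leq p,\ i<j}\vartheta(z_j-z_i)P_{ij},\label{V}\\
 \cU^W_{p,q}&=\int_{C^+_{p,q}(\mathbf H)}\varepsilon\circ\mult\circ\exp\sum_{i\leq p,\ j\neq i}\phi_{ij}\tau^W_{ij}.\label{U}
\end{align}
Here $\varepsilon$ sets $v=0$, and suspension signs, which are the same in both lines, are suppressed. Formula \eqref{V} includes graphs with a component made only of free vertices, which \cite{Alm} omits. Their forms are basic for the translations of that component, so they contribute zero.

\begin{theorem}\label{fold}
We have $\cV=\cU^W\circ\Delta$. That is, $\cV_{p,q}=\cU^W_{p,q}\circ(\Delta^{\otimes p}\otimes\mathrm{id}^{\otimes q})$ for $p,q\geq1$, and the right side vanishes for $q=0$.
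\end{theorem}
\begin{proof}
Insert $\Delta=\sum_{s=\pm1}s\,e^{s\sd/2}$ in the free arguments of \eqref{U}, and fix the signs $s=(s_1,\dots,s_p)$. Move the exponentials to the left using \eqref{shift}, where they are absorbed by $\varepsilon$. The remaining operators $\tau^W_{ij}$ act as zero, because the arguments lie in $T$. The term labelled by $s$ is thus
\[
 s_1\cdots s_p\int_{C^+_{p,q}(\mathbf H)}\mult\circ\exp\Bigl(\sum_{i<j\leq p}\tfrac12(s_i\phi_{ij}+s_j\phi_{ji})P_{ij}+\sum_{i\leq p<j}\tfrac12s_i\phi_{ij}P_{ij}\Bigr).
\]
Put $z_i^s=z_i$ if $s_i=1$ and $z_i^s=\bar z_i$ if $s_i=-1$. We have $\vartheta(-z)=\vartheta(z)$ and $\vartheta(\bar z)=-\vartheta(z)$, so $\phi_{ji}=\vartheta(z_j-z_i)+\vartheta(z_j-\bar z_i)$. Checking each choice of signs gives
\[
 \tfrac12(s_i\phi_{ij}+s_j\phi_{ji})=\vartheta(z_j^s-z_i^s)\quad(j\leq p),\qquad
 \tfrac12s_i\phi_{ij}=\vartheta(z_j-z_i^s)\quad(j>p).
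\]
The integrand is therefore the pullback of that of \eqref{V} under $z\mapsto z^s$. This map multiplies the orientation by $s_1\cdots s_p$. Up to sets of measure zero, the $2^p$ maps are embeddings whose images partition $CF^+_{p,q}(\mathbf C)$. Summing over $s$ gives \eqref{V}.

For $q=0$ and $p\geq2$, the same calculation gives an integral over a space of dimension $2p-2$. Its integrand is pulled back from the quotient by vertical translations, which has dimension $2p-3$, so the integral is zero. For $q=0$ and $p=1$ we have $\varepsilon\Delta=0$.
\end{proof}

For instance, $\Delta f=\sd f+\frac1{24}\sd^3f+\cdots$ recovers the weight $1/24$ of $\cV_{1,3}$ found in \cite{Alm}.

\subsection{Manifolds}\label{manifolds}
We use two properties of Kontsevich's map \cite[Section 7.3]{Kon}. For $p\geq2$,
\begin{itemize}
\item[(K1)] $\cU_p$ vanishes if all its arguments are vector fields;
\item[(K2)] $\cU_p$ vanishes if one of its arguments is a linear vector field.
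\end{itemize}
Both come from the vanishing of integrals, so they also hold on graded spaces. The proof of (K2) shows that integration over a vertex with one outgoing edge and at most one incoming edge gives zero, provided there is another interior point. It therefore also shows that $\cZ_{k,m}$ vanishes if one of its free arguments is a linear vector field.

The next proposition contains all that we shall use about $\cV$ and $\cZ$.

\begin{proposition}\label{global}
For every $X$ there are algebra maps $\iota_\pm:T\to\fp$ that satisfy \eqref{double} for some $H_0:T\to\fp^2$, and a weight-preserving $L_\infty$ quasi-isomorphism $\cU^W:\fp\to\fc$, with the following properties. Put $\Delta=\iota_+-\iota_-$.
\begin{itemize}
\item[(a)] $\Alt\circ\cU^W_1=\mathrm{id}$.
\item[(b)] $\cU^W(Y)\sim Y$ for every Maurer-Cartan element $Y\in\fp_+^1$.
\item[(c)] For all $K$ and $\pi$ there is $m^\pi\in\fc_+^{\geq1}$ such that $C_\pi$ is equivalent to $(T,\wedge+m^\pi)$ and $m^\pi\sim\cU^W(\Delta\pi)$ in $\fc_+$.
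\end{itemize}
\end{proposition}
\begin{proof}
For $X=V$, take $m^\pi=\cV(\pi)$ and use (K1) and Theorems \ref{alm} and \ref{fold}. Now let $X=M$.

\emph{Resolutions.} We recall the Fedosov resolutions of \cite{Dol}. For $E=T$, $D_{poly}$, $\fp$ or $\fc$, consider the bundle on $M$ whose fibre at $x$ is the corresponding space for the formal vector space $T_xM$. Let $\widetilde E$ be the differential forms with values in this bundle. There is a flat connection, given in a local frame by $d+\theta$, where $\theta$ is a one-form with values in formal vector fields. A change of frame transforms $\theta$ linearly and adds a form with values in linear vector fields. On $\widetilde\fp$ and $\widetilde\fc$ the form $\theta$ acts through $\sd\theta$.

Taylor expansion $\jmath:E\to\widetilde E$ respects all natural operations and identifies $E$ with the flat zero-forms. In each arity, the connection has no cohomology in positive form degree. The proof in \cite{Dol} applies to $\fp$ and $\fc$ as well, since these too consist of sections of natural bundles on $M$. We add the form degree to the weight, so that the connection preserves weight.

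Twisting the fibrewise Kontsevich maps by $\theta$ and $\sd\theta$ gives $L_\infty$ quasi-isomorphisms $\widetilde\cU:\widetilde T\to\widetilde D_{poly}$ and $\widetilde\cU^W:\widetilde\fp\to\widetilde\fc$. They are globally defined by (K1) and (K2). The map $\cU$ of $M$ is determined up to homotopy by $\jmath\,\cU\simeq\widetilde\cU\jmath$. Define $\cU^W$ in the same way, using a weight-preserving homotopy inverse of $\jmath$.

For a cocycle of $\widetilde\fc$, the antisymmetrization of its zero-form part depends only on its cohomology class. For $\widetilde\cU^W_1(\jmath F)$ it equals $\jmath F$, which proves (a). By (K1), $\widetilde\cU^W(\jmath Y)=\jmath Y$, which proves (b).

\emph{The doubling map.} Let $\tilde\iota_\pm$ and $\widetilde\Delta$ be the fibrewise maps. The one-form $\widetilde\Delta\theta-\sd\theta$ has arity at least three. It is globally defined, since $\sd^3$ kills linear vector fields, and it is a Maurer-Cartan element of $\widetilde\fp$. Its component of lowest arity is closed, hence exact, and can be gauged away by a zero-form. Iterating, we find a zero-form $G\in\widetilde\fp^{\geq3}$ of degree zero such that $e^G\cdot(\widetilde\Delta\theta-\sd\theta)=0$.

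The maps $e^{\{G,\ \}}\tilde\iota_\pm$ then commute with the flat connections, so they restrict to maps $\iota_\pm:T\to\fp$. These satisfy \eqref{double}, because $e^{\{G,\ \}}$ preserves product and bracket and $\{G,\ \}$ raises arity by at least two. Moreover, the element $\Phi:=\widetilde\Delta(\theta+\jmath\pi)-\sd\theta$ of $\widetilde\fp_+$ satisfies $e^G\cdot\Phi=\jmath\Delta\pi$.

\emph{Proof of} (c). Apply Theorem \ref{alm} fibrewise to the Maurer-Cartan element $\theta+\jmath\pi$. In each frame this gives a morphism
\[
 \bigl(\widetilde T,\ d+\wedge+\cV(\theta+\jmath\pi)\bigr)\rightarrow
 \bigl(\widetilde D_{poly},\ d+br(\mu+\theta+\widetilde\cU(\jmath\pi))\bigr).
\]
These morphisms glue, by $GL$-equivariance and the analogue of (K2) for $\cZ$. The result is a quasi-isomorphism, since in order zero its linear part is the HKR map plus terms that raise the form degree.

We have $\widetilde\cU(\jmath\pi)\sim\jmath\,\cU(\pi)$, the map $br$ is a Lie algebra morphism, and $\jmath$ preserves braces. Hence the target is equivalent to $C_\pi$.

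For the source, Theorem \ref{fold} gives $\cV(\theta+\jmath\pi)=\sd\theta+\widetilde\cU^W(\Phi)$, and $\widetilde\cU^W(\Phi)$ has no component of arity zero. Since $\jmath:\fc^{\geq1}\to\widetilde\fc^{\geq1}$ is a quasi-isomorphism, $\widetilde\cU^W(\Phi)$ is gauge equivalent in $\widetilde\fc_+^{\geq1}$ to $\jmath m^\pi$ for some $m^\pi\in\fc_+^{\geq1}$. So the source is equivalent to $(T,\wedge+m^\pi)$. Finally,
\[
 \jmath m^\pi\sim\widetilde\cU^W(\Phi)\sim\widetilde\cU^W(\jmath\Delta\pi)\sim\jmath\,\cU^W(\Delta\pi),
\]
and therefore $m^\pi\sim\cU^W(\Delta\pi)$.
\end{proof}

\section{\bf{Invariant connections}}

\subsection{Connections as Hessians}
The map $\sd$ identifies $\fp^n$ with the $n$th symmetric power of the module of one-forms on $W$. Define differentials
\[
 Q=d_K+[\pi,\ ]\ \text{ on }T_K,\qquad \sQ=d_K+\{\Delta\pi,\ \}\ \text{ and }\ \sQ_1=d_K+\{\sd\pi,\ \}\ \text{ on }\fp_K .
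\]
By \eqref{double} we have $\sQ\iota_\pm=\iota_\pm Q$. The differential $\sQ_1$ preserves arity and is the Lie derivative along $Q$. In particular $\sQ_1\sd f=\sd Qf$.

\begin{definition}
A \textbf{connection} on $W$ over $K$ is an element $H\in\mathrm{Map}(T,\fp^2)_K$ of degree zero such that
\[
 H(fg)=H(f)\,g+f\,H(g)+2\,\sd f\,\sd g .
\]
It is \textbf{invariant} if $\sQ_1H=HQ$.
\end{definition}
For $K=\R$ such an $H$ is the Hessian $\nabla^2$ of a unique torsion-free affine connection $\nabla$ of degree zero on $W$. We say that $f\in T$ \textbf{preserves} it if $\{\sd f,Hg\}=H[f,g]$ for all $g$. The map $H_0$ in \eqref{double} is a connection, because $\iota_+$ is multiplicative. Two connections differ by a derivation, that is, by a tensor. The class of $\sQ_1H-HQ$ in the complex of derivations is the \textbf{Atiyah class} of $(W,Q)$ over $K$; compare \cite{MSX}. It vanishes if and only if there is an invariant connection.

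\subsection{Linearization}
We now show that the first obstruction to removing the higher terms of $\Delta\pi$ is the only one.

\begin{proposition}\label{linear}
The following are equivalent.
\begin{itemize}
\item[(i)] There is an invariant connection on $W$ over $K$.
\item[(ii)] $\Delta\pi$ is gauge equivalent to $\sd\pi$ in $\fp_+^{\geq1}$.
\item[(iii)] $\Delta\pi$ is gauge equivalent in $\fp_+^{\geq1}$ to an element with no components of arity two and three.
\end{itemize}
\end{proposition}
\begin{proof}
Clearly (ii) implies (iii). Assume (iii). Gauge transformations of arity one do not affect the condition, so we may take the gauge parameter to be $G=G_2+G_3+\cdots$, where $G_n$ has arity $n$. The components of $e^G\cdot\Delta\pi$ of arity two and three are
\[
 -\sQ_1G_2\quad\text{and}\quad(\Delta\pi)_3-\sQ_1G_3-\tfrac12\{G_2,\sQ_1G_2\}.
\]
Hence $(\Delta\pi)_3=\sQ_1G_3$. The arity two part of $\sQ\iota_+f=\iota_+Qf$ reads
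\[
 \sQ_1H_0f+8\{(\Delta\pi)_3,f\}=H_0Qf .
\]
Since $\{\sQ_1G_3,f\}=\sQ_1\{G_3,f\}-\{G_3,Qf\}$, the connection $H_0+8\{G_3,\ \}$ is invariant. This proves (i).

Assume (i), and let $H$ be invariant. Its geodesic spray is the derivation $S$ of $\fp_K$ defined by $Sf=\sd f$ and $S\sd f=Hf$ for $f\in T$. It is well defined by the Leibniz rule for $H$. It raises arity by one and commutes with $\sQ_1$.

In local coordinates, $\frac12(\iota_+w+\iota_-w)\equiv w$ modulo arity two and $\iota_+w-\iota_-w\equiv v$ modulo arity three. The same holds with $e^{\pm S/2}$ in place of $\iota_\pm$. So each of these two pairs of maps identifies $\fp_K$ with the functions on the formal neighbourhood of the diagonal in $W\times W$. There is therefore a unique automorphism $\psi$ of $\fp_K$ with $\psi\iota_\pm f=e^{\pm S/2}f$, and $\psi-\mathrm{id}$ raises arity by at least two. Checking on the images of $\iota_\pm$ gives
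\begin{equation}\label{inter}
 \psi\sQ=\sQ_1\psi .
\end{equation}

We correct $\psi$ to a symplectic automorphism. Grade the differential forms on $T^*[1]W$, with coefficients in $\R_K$, by arity. The arity is the eigenvalue of the Lie derivative along the fibrewise Euler field $\mathcal E$. The symplectic form $\Omega$ has arity one and is invariant under both $\sQ$ and $\sQ_1$. By \eqref{inter}, the form $\psi\Omega=\Omega+\Omega_k+\cdots$, where $k\geq3$, is closed and $\sQ_1$-invariant. Hence so is $\Omega_k$.

Define a vector field $Y$ by $i_Y\Omega=\frac1ki_{\mathcal E}\Omega_k$. It has degree zero, raises arity by $k-1$, commutes with $\sQ_1$, and satisfies $L_Y\Omega=\Omega_k$. Replacing $\psi$ by $e^{-Y}\psi$ preserves \eqref{inter} and removes $\Omega_k$. The process converges in the arity filtration, so we may assume that $\psi\Omega=\Omega$.

Closed forms of positive arity are exact, by contraction with $\mathcal E$. Hence $\log\psi=\{G,\ \}$ for some $G\in\fp_K^{\geq3}$ of degree zero, and $G$ has positive weight. Now \eqref{inter} says that $e^G\cdot\Delta\pi-\sd\pi$ is central. It has no component of arity zero, so it vanishes. This proves (ii).
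\end{proof}

\section{\bf{$NCG_\infty$ formality for the adjoint action}}

\subsection{Existence and obstruction}
The two propositions below hold for all $X$, $K$ and $\pi$.

\begin{proposition}\label{exist}
If there is an invariant connection on $W$ over $K$, then $C_\pi$ is equivalent to $T_\pi$.
\end{proposition}
\begin{proof}
Propositions \ref{global} and \ref{linear} give $m^\pi\sim\cU^W(\Delta\pi)\sim\cU^W(\sd\pi)\sim\sd\pi$ in $\fc_+$. By Lemma \ref{uncurved} the gauge transformation can be taken in $\fc_+^{\geq1}$. It is then an isomorphism from $(T,\wedge+m^\pi)$ to $T_\pi$.
\end{proof}

\begin{proposition}\label{obstruct}
If $C_\pi$ is equivalent to a commutative family, then there is a connection on $W$ that is preserved by every element of $\pi(K_1)$.
\end{proposition}
\begin{proof}
Restrict to the base $K_0\oplus K_1$. Then $d_K=0$ and $\cU^W(\Delta\pi)=\cU^W_1(\Delta\pi)$. By Proposition \ref{global}(c) and Lemma \ref{harrison},
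\begin{equation}\label{gauge}
 e^u\cdot\cU^W_1(\Delta\pi)=m'\quad\text{for some }u\in\fa_+\text{ and }m'\in\fh_+ .
\end{equation}
Let $u_2+u_3+\cdots$ be the order zero part of $u$, decomposed by arity.

We first arrange that $u_2$ and $u_3$ are cocycles. Acting on both sides of \eqref{gauge} by $\exp(-\se u_2)$ keeps $m'$ in $\fh_+$ and makes $\se u_2=0$. In order zero and arity three, \eqref{gauge} says that $\delta u_2$ lies in $\fh$. Hence $\delta u_2=\se\delta u_2=\delta\se u_2=0$. Next act by $\exp(-\se u_3)$, which leaves $u_2$ unchanged and makes $\se u_3=0$. As $\delta u_2=0$, the order zero, arity four part of \eqref{gauge} says that $\delta u_3$ lies in $\fh$. Hence $\delta u_3=0$ as well. It follows that $G:=\Alt(u_2+u_3)$ lies in $\fp_+$.

Apply $\Alt$ to \eqref{gauge}. By Proposition \ref{global}(a) we get $e^{\mathrm{ad}\,\Alt\,u}\Delta\pi=\Alt\,m'$, and the right side has arity one. Since $\Delta\pi$ has order one and arity at least one, only $u_2$ and $u_3$ contribute to the left side in arities up to three. So $e^G\cdot\Delta\pi$ has no components of arity two and three.

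By Proposition \ref{linear} there is an invariant connection $H$ over $K_0\oplus K_1$. The order one part of $\sQ_1H=HQ$ says that $\pi(K_1)$ preserves the order zero part of $H$.
\end{proof}

\subsection{The formality criterion}
Take $K$ to be the Chevalley-Eilenberg coalgebra of a Lie subalgebra $L$. Then $\pi(K_1)=L$, and a connection preserved by $L$ is an invariant connection over $K$. Since $T_\pi$ is commutative, Propositions \ref{exist} and \ref{obstruct} prove the following theorem.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a finite-dimensional graded vector space or a smooth manifold, and let $L\subset T_{poly}[1]$ be a graded Lie subalgebra. The following are equivalent.
\begin{enumerate}
\item $(D_{poly},d_H+\cup,br\circ\cU)$ and $(T_{poly},\wedge,\mathrm{ad})$ are quasi-isomorphic as $A_\infty$ algebras with $L_\infty$ actions of $L$.
\item $(D_{poly},d_H+\cup,br\circ\cU)$ is quasi-isomorphic, as an $A_\infty$ algebra with an $L_\infty$ action of $L$, to a commutative one.
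\item $L$ preserves a connection on $T^*[1]X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bound}
Let $d=\dim X$. If $L$ satisfies these conditions, then $\dim L\leq2d^2+2d+1$, and equality is attained when $X$ is a vector space. In particular, for every $V\neq0$ the exotic $NCG_\infty$ structure $\cV$ is not equivalent to the standard one, even if $L_\infty$ automorphisms of the Lie algebra are allowed.
\end{corollary}
\begin{proof}
Suppose $f$ preserves $H$. The equations $\{\sd f,Hw^\alpha\}=H[f,w^\alpha]$ express all second derivatives of the coefficients of the vector field $\sd f$ linearly in terms of its $1$-jet. So $\sd f$ is determined by its $1$-jet at one point. On a formal or polynomial space this follows by induction on the Taylor coefficients, and on a manifold from uniqueness for linear differential equations along paths. Thus $L$ embeds in the space of $2$-jets of functions at a point of $W$.

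As $W$ has $d$ even and $d$ odd coordinates, this space has dimension $1+2d+2d^2$. On a vector space, the polynomials of degree at most two form a Lie subalgebra of that dimension, and they preserve the flat connection.

For $V\neq0$ the Lie algebra $T[1]$ is infinite-dimensional, so (2) fails for it. Pulling back along an $L_\infty$ automorphism takes commutative families to commutative families, which gives the last statement.
\end{proof}

\begin{corollary}
A Lie algebra of vector fields on a manifold $M$ satisfies the conditions of Theorem \ref{main} if and only if it preserves an affine connection on $M$.
\end{corollary}
\begin{proof}
For degree reasons, a connection on $W$ maps $\cO$ to $\Gamma(S^2T^*M)$, so it restricts to a connection on $M$. Conversely, a connection on $M$ splits the tangent bundle of $W$ and so induces a connection on $W$, whose torsion-free part we take. Both constructions are natural.
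\end{proof}

\section{\bf{Star products}}

\subsection{The criterion to all orders}
Proposition \ref{obstruct} only sees the first order part of $\pi$. To handle a formal Poisson structure $\hbar\pi_1+\hbar^2\pi_2+\cdots$ we need all orders.

\begin{theorem}\label{allorders}
Suppose that $X$ is a graded vector space with polynomial functions, or that $X$ is a manifold or an ungraded formal vector space and $K$ lies in degrees $\leq0$. The following are equivalent.
\begin{enumerate}
\item $C_\pi$ is equivalent to $T_\pi$.
\item $C_\pi$ is equivalent to a commutative family.
\item The Atiyah class of $(W,Q)$ over $K$ vanishes.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{exist} it suffices to show that (2) implies (3). The hypothesis is used only to ensure that
\begin{itemize}
\item[$(*)$] every $\delta$-cocycle of degree zero in $\fa_K$ is $\delta$-cohomologous to an element of $\fp_K$.
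\end{itemize}
For polynomial functions this is the HKR theorem for $T$. In the other case it is Lemma \ref{low} of the appendix.

By Lemma \ref{harrison} we have $e^u\cdot m=m'$ with $m=m^\pi\in\fc_+$, $m'\in\fh_+$ and $u\in\fa_+$. We claim that $m$ is gauge equivalent \emph{in $\fc_+$} to a vector field. We shall modify $m$ by gauge transformations in $\fc_+$ and $m'$ by gauge transformations in $\fh_+$, adjusting $u$ each time. Subscripts now denote weights. Suppose inductively that $u$ has weight at least $k$, and that $m$ and $m'$ agree in weights below $k$ with a vector field $Y$.

The Maurer-Cartan equation gives $\delta m_k=-(d_KY+\frac12\{Y,Y\})_k$. The right side has arity one, while coboundaries have arity at least two. So $\delta m_k=0$, and $m_k=F+\delta b$ with $F\in\fp_+$ and $b\in\fc_+$ of weight $k$. Replacing $m$ by $e^b\cdot m$ we get $m_k=F$ and $m'_k=F-\delta u_k$.

Now $F=\Alt\,m'_k$, so $F$ is a vector field. Applying $\se$ gives $m'_k=F-\delta\se u_k$. Replacing $m'$ by $\exp(-\se u_k)\cdot m'$ we get $m'_k=F$ and $\delta u_k=0$.

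By $(*)$, $u_k=G+\delta c$ with $G\in\fp_+$ and $c\in\fa_+$ of weight $k$. Replace $m$ by $e^G\cdot m$, which does not change $m_k$, and replace $e^u$ by $e^ue^{-G}$. Then multiply $e^u$ on the right by $\exp(-d_Kc-\delta c-[m,c])$, which fixes $m$. Now $u_k=0$, and the induction continues. All changes made in step $k$ have weight at least $k$, so they converge. This proves the claim.

Thus $m^\pi\sim Y$ in $\fc_+$ for a Maurer-Cartan element $Y\in\fp_+^1$. By Proposition \ref{global}, $\cU^W(\Delta\pi)\sim\cU^W(Y)$, and so $\Delta\pi\sim Y$ in $\fp_+$. Lemma \ref{uncurved} and Proposition \ref{linear} now give an invariant connection.
\end{proof}

Every star product on $M$ is equivalent to $\mu+\cU(\pi)$ for a formal Poisson structure $\pi$, whose gauge class is its Kontsevich class \cite{Kon}. Equivalent star products have isomorphic cochain algebras. We obtain the following.

\begin{corollary}\label{star}
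Let $\star$ be any star product on a manifold $M$, with Kontsevich class $\pi$. Its Hochschild cochain algebra has a commutative model over $\R[[\hbar]]$ if and only if it is $A_\infty$ quasi-isomorphic to the Poisson complex $(T_{poly}[[\hbar]],[\pi,\ ],\wedge)$. This holds if and only if $T^*[1]M$ has a connection over $\R[[\hbar]]$ that is invariant under $[\pi,\ ]$. For $\pi=\hbar\pi_1$ the condition is that $\pi_1$ preserves a connection on $T^*[1]M$.
\end{corollary}

\subsection{Examples}
The definition of a connection makes sense on any graded manifold, with $\fp^n$ read as symmetric $n$-forms and $\sQ_1$ as the Lie derivative. Consider $T[1]N$ for a manifold $N$, with coordinates $y$ and $\eta=dy$ and with $Q$ the de Rham differential. There is a globally defined derivation $\kappa$ of the symmetric forms, linear over functions, with $\kappa(\sd\eta)=\sd y$ and $\kappa(\sd y)=0$. It satisfies $[\sQ_1,\kappa]=n$ on symmetric $n$-forms. These are therefore acyclic for $n\geq1$. Moreover, for any connection $H$, the connection $H-\frac12\kappa(\sQ_1H-HQ)$ is invariant.

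\begin{corollary}
The Hochschild cochain algebra of any star product on a symplectic manifold $M$ is quasi-isomorphic over $\R[[\hbar]]$ to $(\Omega(M)[[\hbar]],\hbar d,\wedge)$.
\end{corollary}
\begin{proof}
The anchor of the nondegenerate bivector $\pi/\hbar$ is an isomorphism from this dg algebra to the Poisson complex. It carries an invariant connection on $T[1]M$ to one on $W$.
\end{proof}

For regular Poisson structures the answer depends on more than the symplectic foliation.

\begin{corollary}\label{surfaces}
Let $\Sigma$ be a closed connected surface with area form $\omega$, and let $a:\R\to\R_{>0}$ be smooth. Give $\Sigma\times\R$ the Poisson structure $\pi_1$ whose leaves are $(\Sigma\times\{s\},a(s)\omega)$. The Hochschild cochain algebra of the star product with class $\hbar\pi_1$ has a commutative model if and only if $a$ is constant or all its critical points are nondegenerate.
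\end{corollary}
\begin{proof}
The anchor identifies leafwise polyvector fields with leafwise forms. So $W$ is the product of $T[1]\Sigma$ and a space with coordinates $s$ and $\sigma=\pm\partial_s$. The differential $Q=[\pi_1,\ ]$ is $d_\Sigma$ on forms, with $Qs=0$ and $Q\sigma=a'\omega$. The condition on $a$ is equivalent to the existence of smooth functions $\beta(s)$ and $\gamma(s)$ with
\begin{equation}\label{ode}
 a'''+\gamma a''=\beta a' .
\end{equation}
Indeed, if $a$ is constant there is nothing to prove, and if $a$ is a Morse function then $a'$ and $a''$ generate the unit ideal. Conversely, \eqref{ode} forces $a'=0$ once $a'$ and $a''$ have a common zero.

Assume \eqref{ode}. Choose an invariant connection $H_\Sigma$ on $T[1]\Sigma$. By acyclicity there are symmetric forms $\alpha_1$ and $\alpha_2$ on $T[1]\Sigma$ with $\sQ_1\alpha_1=\sd\omega$ and $\sQ_1\alpha_2=H_\Sigma\omega$. Extend $H_\Sigma$ to $W$ by
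\[
 Hs=\gamma\,(\sd s)^2,\qquad H\sigma=\beta\sigma\,(\sd s)^2+2a''\,\sd s\,\alpha_1+a'\alpha_2 .
\]
Then $\sQ_1Hs=0$ and
\[
 \sQ_1H\sigma=\beta a'\omega\,(\sd s)^2+2a''\,\sd s\,\sd\omega+a'H_\Sigma\omega=H(a'\omega).
\]
So $H$ is invariant.

Conversely, let $H$ be invariant. Work modulo the ideal generated by the $\sd y$ and $\sd\eta$, which is stable under $\sQ_1$. For degree reasons,
\[
 Hs\equiv g_1(\sd s)^2,\qquad H\sigma\equiv(\lambda+g_2\sigma)(\sd s)^2+g_3\,\sd s\,\sd\sigma,
\]
with functions $g_i$ on $\Sigma\times\R$ and a leafwise one-form $\lambda$. The coefficient of $(\sd s)^2$ in $\sQ_1H\sigma=H(a'\omega)$, at $\sigma=0$, gives
\[
 d_\Sigma\lambda+(g_2a'+g_3a'')\,\omega=(a'''+g_1a'')\,\omega+a'\rho .
\]
Here $\rho$ is a leafwise two-form, namely the corresponding coefficient of $H\omega$. Integration over $\Sigma$ gives an equation of the form \eqref{ode}.
\end{proof}

\begin{remark}
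Our results concern families over a formal base, and we make no claim about setting $\hbar=1$. Let $\pi_1$ be the linear Poisson structure of a nonabelian Lie algebra $\mathbf g$. As a function on $W$ it is nonzero with vanishing $2$-jet at the origin, so by the proof of Corollary \ref{bound} it preserves no connection. Hence $C_{\hbar\pi_1}$ has no commutative model. Yet for semisimple $\mathbf g$ the dg algebras $C(\mathbf g,S(\mathbf g))$ and $C(\mathbf g,U(\mathbf g))$ are both quasi-isomorphic to $(\Lambda\mathbf g^*)^{\mathbf g}\otimes S(\mathbf g)^{\mathbf g}$.
\end{remark}

\appendix
\section{\bf{Hochschild cocycles of low degree}}

\subsection{Discontinuous cochains}
The complex $\fa$ contains all multilinear maps on $T$, so the usual HKR theorem does not apply to it for smooth or formal functions. It does hold in the degrees that we need.

\begin{lemma}\label{low}
Let $X$ be a manifold or an ungraded formal vector space. Every cocycle of degree $\leq0$ in $\fa$ is cohomologous to an element of $\fp$.
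\end{lemma}
\begin{proof}
Consider cochains $T^{\otimes n}\to T$ of internal degree $t$, with $n+t\leq1$. In characteristic zero, Quillen's decomposition \cite{Qui} gives
\[
 HH^n(T,T)=\bigoplus_{p=0}^n\mathrm{Ext}_T^{n-p}(\Lambda^p\mathbb L_T,T),
\]
where $\mathbb L_T$ is the cotangent complex and $\Lambda^p$ is the derived graded exterior power. The summand $p=n$ consists of the antisymmetric multiderivations. Every derivation of smooth or formal functions is a vector field, so this summand is $\fp^n$. We show that the other summands vanish in internal degree $t$.

The algebra $T$ is the free graded commutative $\cO$-algebra on the projective module $E$ of vector fields, placed in internal degree one. The transitivity triangle of $\R\to\cO\to T$ therefore splits, and $\mathbb L_T\simeq T\otimes_{\cO}(\mathbb L_{\cO}\oplus E)$. Write $T^k$ for the $k$-vector fields. In internal degree $t$, the summand $p$ is
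\[
 \bigoplus_{j=0}^p\mathrm{Ext}_{\cO}^{n-p}\bigl(\Lambda^j\mathbb L_{\cO}\otimes\Lambda^{p-j}E,\ T^{t+p-j}\bigr).
\]
Let $p<n$. For $j=0$ the first argument is projective, so the term vanishes. For $j\geq1$ we have $t+p-j\leq1-(n-p)-j<0$, so the second argument is zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alm} J.~Alm, \emph{Two-colored noncommutative Gerstenhaber formality and infinity Duflo isomorphism}, arXiv:1104.2194.
\bibitem{AM} J.~Alm and S.~Merkulov, \emph{Grothendieck-Teichm\"uller group and Poisson cohomologies}, arXiv:1203.5933.
\bibitem{Barr} M.~Barr, \emph{Harrison homology, Hochschild homology and triples}, J. Algebra \textbf{8} (1968), 314--323.
\bibitem{CF} A.~S. Cattaneo and G.~Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. \textbf{208} (2007), 521--548.
\bibitem{Dol} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177.
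\bibitem{DR} V.~Dolgushev and C.~Rogers, \emph{A version of the Goldman-Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.
\bibitem{Fel} M.~Felder, \emph{On a homotopy version of the Duflo isomorphism}, arXiv:1712.06977.
\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.
\bibitem{LSX} H.-Y. Liao, M.~Sti\'enon and P.~Xu, \emph{Formality for $\mathfrak g$-manifolds}, arXiv:1701.04872.
\bibitem{MSX} R.~A. Mehta, M.~Sti\'enon and P.~Xu, \emph{The Atiyah class of a dg-vector bundle}, arXiv:1502.03119.
\bibitem{Qui} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17} (1970), 65--87.
\bibitem{SSX} S.~Seol, M.~Sti\'enon and P.~Xu, \emph{Dg manifolds, formal exponential maps and homotopy Lie algebras}, arXiv:2106.00812.
\bibitem{Sh} B.~Shoikhet, \emph{On the $A_\infty$-formality conjecture}, arXiv:math/9809117.
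\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. \textbf{140} (2018), 277--316.
\bibitem{Wei} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.
\bibitem{Wil} T.~Willwacher, \emph{The homotopy braces formality morphism}, Duke Math. J. \textbf{165} (2016), 1815--1964.
\bibitem{Wil2} T.~Willwacher, \emph{Deformation quantization and the Gerstenhaber structure on the homology of knot spaces}, arXiv:1506.07078.
\end{thebibliography}

\end{document}
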